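\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\U}{\mathsf U}
\newcommand{\cT}{\mathcal T}
\newcommand{\Dfd}{\mathsf D_{\rm fd}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\modf}{\operatorname{\mathsf{mod}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
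\newcommand{\End}{\operatorname{End}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Uniqueness and non-uniqueness of ST-pairs]{Uniqueness and non-uniqueness of ST-pairs in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi, Mizuno and Yang expected that an ST-pair $(\C,\D)$ is determined up to equivalence by either of its two members. For algebraic $\C$ we show that this holds if and only if one of $\C$ and $\D$ contains the other. It fails even for Hom-finite pairs, which can vary in continuous families, and for such pairs phantom morphisms are the only obstruction. We also answer a second question of these authors: every triangle equivalence between the perfect derived categories of two non-positive dg algebras with degreewise finite-dimensional cohomology extends to their right bounded, degreewise finite-dimensional derived categories. The positive results use no enhancements.
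\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Keller and Vossieck \cite{KV}, silting objects have served to describe bounded $t$-structures. In general the two live in different categories. For a finite-dimensional algebra $\Lambda$, silting objects of $\mathsf K^{\rm b}(\proj\Lambda)$ correspond to algebraic $t$-structures on $\D^{\rm b}(\modf\Lambda)$ \cite{KY}. Adachi, Mizuno and Yang \cite{AMY} axiomatised this situation by the notion of an ST-pair $(\C,\D)$ of thick subcategories of a triangulated category. They proved that $\C$ is silting-discrete exactly when $\D$ is $t$-discrete, and that the stability space of $\D$ is then contractible.

The main examples are the pairs $(\per(A),\Dfd(A))$, where $A$ is a non-positive dg algebra which is locally finite, that is, has finite-dimensional cohomology in each degree. There are three cases:
\begin{itemize}
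\item[(1)] $\C\subseteq\D$, as for a finite-dimensional algebra;
\item[(2)] $\C\supseteq\D$, as for a Jacobi-finite Ginzburg dg algebra;
\item[(3)] neither inclusion holds, as for $K[x,y]/(y^2)$ with $x,y$ of negative degree.
\end{itemize}
Two ST-pairs are called equivalent if their \emph{hulls} $\thick(\C\cup\D)$ are triangle equivalent. In \cite[Section 6.1]{AMY} it is expected that two ST-pairs are equivalent as soon as $\C\simeq\C'$ or $\D\simeq\D'$, and this is verified for several classes of pairs of types (1) and (2). Our first result determines when the expectation is correct.

\begin{theorem}\label{intro1}
Let $(\C,\D)$ and $(\C',\D')$ be ST-pairs.
\begin{itemize}
\item[(a)] {\rm(Theorem \ref{halves})} There is a triangle equivalence $\C\simeq\C'$ if and only if there is a triangle equivalence $\D\simeq\D'$.
\item[(b)] {\rm(Corollary \ref{comparable})} If these equivalences exist and $\C\subseteq\D$ or $\C\supseteq\D$, then the two pairs are equivalent.
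\item[(c)] {\rm(Theorem \ref{dichotomy})} If $\C$ is algebraic and neither inclusion holds, then there is a proper class of pairwise inequivalent ST-pairs whose members are triangle equivalent to $\C$ and $\D$.
\end{itemize}
\end{theorem}

The information lost in case (3) lies in the morphisms from $\D$ to $\C$. Call a morphism a \emph{phantom} if its composite with every morphism starting in $\C$ is zero. Requiring the hull to be Hom-finite does not restore uniqueness, but excluding phantoms as well does.

\begin{theorem}\label{intro2}
\begin{itemize}
\item[(a)] {\rm(Theorem \ref{nophantom})} Let $(\C,\D)$ and $(\C',\D')$ be ST-pairs with $\C\simeq\C'$. If neither hull contains a non-zero phantom and one of them is Hom-finite, then the pairs are equivalent.
\item[(b)] {\rm(Theorem \ref{family})} Let $A=K[x,y]/(y^2)$ with $|x|=-2$ and $|y|=-1$. Every invertible matrix $\alpha$ gives an ST-pair with Hom-finite algebraic hull whose members are triangle equivalent to $\per(A)$ and $\Dfd(A)$. The equivalence class of this pair determines $\alpha$ up to conjugation and scaling.
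\end{itemize}
\end{theorem}

At the end of \cite[Section 6.2]{AMY} the authors ask whether an arbitrary triangle equivalence $\per(A)\to\per(B)$ extends to the ambient categories $\Dfd^-(A)$ and $\Dfd^-(B)$. The difficulty is that the equivalence is not assumed to come from a dg bimodule. The answer is positive.

\begin{theorem}[Corollary \ref{extension}]\label{intro3}
Let $A$ and $B$ be locally finite non-positive dg algebras. Every triangle equivalence $\per(A)\to\per(B)$ extends to a triangle equivalence $\Dfd^-(A)\to\Dfd^-(B)$.
\end{theorem}

Let us compare these statements with earlier work. The prototype is Rickard's Morita theory for rings \cite{Ri}. Theorem \ref{intro1}(a) is a version for ST-pairs of Neeman's theorem that $\mathcal T^c$ and $\mathcal T^b_c$ determine each other \cite{Ne}, and we claim little novelty for it. We give a proof because an ST-pair does not come with an ambient category having coproducts. The method of Cauchy sequences and restricted Yoneda functors is due to Neeman and to Krause \cite{Kr}; see \cite{HL} for its use in silting theory. For ST-pairs inside algebraic categories, Fushimi \cite{Fu} describes both members in terms of a Koszul dual dg algebra. Canonaco, Neeman and Stellari study the restriction of equivalences to intrinsic subcategories in \cite{CNS1}, and the enhancements of these subcategories in \cite{CNS2}. For Theorems \ref{intro2}(a) and \ref{intro3} we need to transport triangles between unbounded objects without an enhancement, which is done in Lemma \ref{key}. Our counterexamples are square-zero extensions, an idea suggested by the behaviour of phantom maps in stable homotopy theory \cite{CS}.

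The scope of the paper is limited to these structural questions. We obtain no new criterion for silting-discreteness. In particular, we do not settle the deeper problem of whether an algebra with only finitely many bricks in each dimension is $\tau$-tilting finite; see \cite{MP} for its present state.

\subsection*{Notation and convention}
We fix a field $K$, and all categories and functors are $K$-linear. We put $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$. A triangulated category is \emph{of finite type} if all these spaces are finite-dimensional. For classes of objects $\mathcal X$ and $\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We write $M^{[0,a]}=\add(M)*\add(M[1])*\cdots*\add(M[a])$. An object $M$ of $\C$ is \emph{silting} if $\Hom(M,M[p])=0$ for $p>0$ and $\thick(M)=\C$.

A dg algebra $A$ is \emph{non-positive} if $H^p(A)=0$ for $p>0$. In its derived category $\D(A)$ we consider $\per(A)=\thick(A)$ and the subcategory $\Dfd(A)$ of dg modules with finite-dimensional total cohomology. The subcategory $\Dfd^-(A)$ consists of the dg modules $X$ such that $H^p(X)$ is finite-dimensional for all $p$ and zero for $p\gg0$.

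\section{Preliminaries}

In this section we collect the facts on ST-pairs that we need, and approximate arbitrary objects by objects of $\C$ and of $\D$.

\subsection{ST-pairs}
Let $\T$ be an idempotent complete triangulated category with thick subcategories $\C$ and $\D$, and let $M$ be a silting object of $\C$. Put $H^i(X)=\Hom(M,X[i])$ and
\[
\T^{\le n}=\{X\mid H^i(X)=0\text{ for }i>n\},\qquad \T^{\ge n}=\{X\mid H^i(X)=0\text{ for }i<n\}.
\]

\begin{definition}[{\cite[Definition 4.3]{AMY}}]
We call $(\C,\D)$ an \emph{ST-pair} inside $\T$ if $M$ can be chosen so that
\begin{itemize}
\item[(ST1)] $H^0(X)$ is finite-dimensional for all $X\in\T$,
\item[(ST2)] $(\T^{\le0},\T^{\ge0})$ is a $t$-structure on $\T$,
\item[(ST3)] $\T=\bigcup_n\T^{\le n}$ and $\D=\bigcup_n\T^{\ge n}$.
\end{itemize}
\end{definition}

We write $\sigma^{\ge n}$ and $\sigma^{<n}$ for the truncation functors. The hull $\thick(\C\cup\D)$ is stable under them, so $(\C,\D)$ is also an ST-pair inside its hull.

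\begin{proposition}[\cite{AMY}]\label{facts}
Let $(\C,\D)$ be an ST-pair inside $\T$.
\begin{itemize}
\item[(a)] The axioms hold for every silting object $M$ of $\C$.
\item[(b)] An object $X$ with $H^i(X)=0$ for all $i$ is zero. The $t$-structure restricts to a bounded $t$-structure on $\D$ with heart equivalent to $\modf\End(M)$. Thus $\D=\thick(S)$, where $S$ is the direct sum of the simple objects of the heart.
\item[(c)] For $P\in\C$, $X\in\T$ and $Q\in\D$, the spaces $\Hom(P,X)$ and $\Hom(X,Q)$ are finite-dimensional.
\item[(d)] For $X\in\T^{\le0}$ and $l>0$ there are $M_0,\dots,M_{l-1}\in\add(M)$ such that
\[X\in M_0*M_1[1]*\cdots*M_{l-1}[l-1]*\T^{\le-l},\]
and $M_p=0$ whenever $\Hom(X,S[p])=0$.
\item[(e)] We have $\C\subseteq\D$ if and only if $\C$ is of finite type, and $\D\subseteq\C$ if and only if $\D$ is of finite type.
\item[(f)] There is no other ST-pair inside $\T$.
\end{itemize}
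Moreover, $(\per(A),\Dfd(A))$ is an ST-pair inside $\Dfd^-(A)$ for every locally finite non-positive dg algebra $A$. If $\C$ is algebraic, then $\C\simeq\per(A)$ for such an $A$.
\end{proposition}

\begin{proof}
In \cite{AMY}, see Proposition 5.2 for (a), Proposition 4.6 for (b), Remark 4.4 and Proposition 4.17 for (c), Corollary 4.8 and Proposition 4.9 for (d), Corollary 4.20 for (e), and Theorem 6.1 for (f). The last two statements are Proposition 6.12 and the proof of Theorem 6.11.
\end{proof}

\subsection{Resolutions}
Fix an ST-pair $(\C,\D)$ inside $\T$ and a silting object $M$ of $\C$. We call a morphism $f$ an \emph{$n$-isomorphism} if $H^i(f)$ is bijective for all $i\ge-n$. The cone of an $n$-isomorphism lies in $\T^{\le-n-1}$, and a morphism with cone in $\T^{\le-n-2}$ is an $n$-isomorphism.

\begin{lemma}\label{approx}
\begin{itemize}
\item[(a)] For all $X\in\T$ and $n\in\mathbb Z$ there are $n$-isomorphisms $P\to X$ and $X\to Q$ with $P\in\C$ and $Q\in\D$.
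\item[(b)] Let $P\in\C$ and $Q\in\D$. For $n\gg0$, the functors $\Hom(P,-)$ and $\Hom(-,Q)$ invert all $n$-isomorphisms. If $P\in M^{[0,a]}$, then $\Hom(P,-)$ inverts all $(a+1)$-isomorphisms.
\item[(c)] If two components of a morphism of triangles are $(n+1)$-isomorphisms, then the third is an $n$-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Proposition \ref{facts}(d) to a shift of $X$, and take $Q=\sigma^{\ge-n}X$.

(b) We have $\Hom(P,\T^{\le-n})=0=\Hom(\T^{\le-n},Q)$ for $n\gg0$, because $P\in\thick(M)$ and by (ST3). Also $\Hom(M^{[0,a]},\T^{\le-a-1})=0$. Apply this to the cone and to its shifts by $\pm1$.

(c) This is the five lemma.
\end{proof}

A \emph{resolution} of $X\in\T$ is a sequence $P_1\to P_2\to\cdots$ in $\C$ with compatible morphisms $P_k\to X$, the $k$-th of which is a $k$-isomorphism. Resolutions exist: given $P_k\to X$, choose an $n$-isomorphism $P_{k+1}\to X$ with $n>k$ so large that $P_k\to X$ factors through it. A subsequence of a resolution is a resolution.

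Let $\Mod\C$ be the category of contravariant linear functors from $\C$ to vector spaces. For $X\in\T$ put
\[
yX=\Hom(-,X)|_{\C},\qquad zX=\Hom(X,-)|_{\D}.
\]
Thus $f$ is a phantom if and only if $yf=0$. By Lemma \ref{approx}(b), a resolution of $X$ gives $yX=\colim_k yP_k$, and hence
\begin{equation}\label{lim}
\Hom(yX,H)=\lim\nolimits_k H(P_k)\qquad\text{for }H\in\Mod\C.
\end{equation}
Dually, $zX=\colim_k z(\sigma^{\ge-k}X)$.

\begin{lemma}\label{yoneda}
Let $X,Y\in\T$. The map $\Hom(X,Y)\to\Hom(yX,yY)$ is bijective if $Y\in\D$. The map $\Hom(X,Y)\to\Hom(zY,zX)$ is bijective if $X\in\C$.
\end{lemma}

\begin{proof}
The two targets are $\lim_k\Hom(P_k,Y)$ and $\lim_k\Hom(X,\sigma^{\ge-k}Y)$. By Lemma \ref{approx}(b), both systems are eventually constant with value $\Hom(X,Y)$.
\end{proof}

\section{Transporting triangles}\label{s:transport}

In this section we show that $\C$ determines the images under $y$ of all triangles of $\T$.

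Let $(\C,\D)$ and $(\C',\D')$ be ST-pairs inside $\T$ and $\T'$, and let $F\colon\C\to\C'$ be a triangle equivalence. We suppress $F$ and regard $\C$ as a triangulated subcategory of both $\T$ and $\T'$. By Proposition \ref{facts}(a) we may use the same silting object on both sides. We have functors
\[
y\colon\T\longrightarrow\Mod\C\longleftarrow\T'\colon y',
\]
and both commute with the shift, where $(H[1])(P)=H(P[-1])$ for $H\in\Mod\C$.

\begin{lemma}\label{key}
Consider triangles
\[
\Delta\colon\ X\xto{f}Y\xto{g}Z\xto{h}X[1],\qquad
\Delta'\colon\ X'\xto{f'}Y'\xto{g'}Z'\xto{h'}X'[1]
\]
in $\T$ and $\T'$, respectively. Every isomorphism of arrows $yf\simeq y'f'$ extends to an isomorphism $y\Delta\simeq y'\Delta'$.
\end{lemma}

\begin{proof}
The given isomorphism sends a morphism $a$ from an object of $\C$ to $X$, $Y$ or $X[1]$ to a morphism $a'$ from the same object to $X'$, $Y'$ or $X'[1]$. This commutes with precomposition in $\C$ and with the shift, and $(fa)'=f'a'$.

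Choose resolutions $s_k\colon U_k\to Y$ and $t_k\colon V_k\to Z$. After passing to a subsequence of the second one, $\Hom(U_j,t_k)$ is bijective for all $j\le k$. Hence there are unique morphisms $e_k\colon U_k\to V_k$ with $t_ke_k=gs_k$, and they commute with the transition morphisms. Put
\[
E_k=\{\varphi\in\Hom_{\T'}(V_k,Z')\mid \varphi e_k=g's_k'\ \text{ and }\ h'\varphi=(ht_k)'\}.
\]
These sets form an inverse system under restriction.

First, \emph{each $E_k$ is non-empty}. Let $n$ be so large that $\Hom(U_k,-)$ and $\Hom(V_k,-)$ invert $n$-isomorphisms. By Lemma \ref{approx} there are $(n+1)$-isomorphisms $a\colon P\to X$ and $b\colon Q\to Y$ with $P,Q\in\C$, and a morphism $u\colon P\to Q$ with $bu=fa$. Take a triangle
\[
P\xto{u}Q\xto{v}R\xto{w}P[1]
\]
in $\C$. In $\T$ we complete $(a,b)$ to a morphism $(a,b,c)$ from this triangle to $\Delta$. In $\T'$ we complete $(a',b')$ to a morphism $(a',b',d)$ from this triangle to $\Delta'$. By Lemma \ref{approx}(c), $c$ is an $n$-isomorphism. So we can write $s_k=bs$ and $t_k=ct$. From
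\[cte_k=t_ke_k=gbs=cvs\]
we get $te_k=vs$. Therefore
\[
dte_k=dvs=g'b's=g's_k',\qquad h'dt=a'[1]\,wt=(a[1]\,wt)'=(hct)'=(ht_k)',
\]
which says that $dt\in E_k$.

Secondly, \emph{the limit of the $E_k$ is non-empty}. By Proposition \ref{facts}(c), each $E_k$ is a finite-dimensional affine space. For fixed $k$, the images of the $E_l$ with $l\ge k$ form a descending chain of non-empty affine subspaces of $E_k$, which must stabilise. The stable images form a sequence of non-empty sets with surjective transition maps, and such a sequence has non-empty limit.

Finally, by \eqref{lim} an element $(\varphi_k)$ of the limit is a morphism $\varphi\colon yZ\to y'Z'$ with $\varphi(t_k)=\varphi_k$. The elements $s_k$ generate $yY$ and the elements $t_k$ generate $yZ$. So the equations defining $E_k$ say that $\varphi$ completes the given isomorphism to a morphism $y\Delta\to y'\Delta'$. Both $y\Delta$ and $y'\Delta'$ extend to long exact sequences, and $\varphi$ is invertible by the five lemma.
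\end{proof}

\begin{proposition}\label{transport}
Let $(\C,\D)$ and $(\C',\D')$ be ST-pairs inside $\T$ and $\T'$, and let $\U'$ be a thick subcategory of $\T'$.
\begin{itemize}
\item[(a)] Let $F\colon\C\to\C'$ be a triangle equivalence, and assume that $y'$ is fully faithful on $\U'$. Then
\[\U=\{X\in\T\mid yX\simeq y'X'\text{ for some }X'\in\U'\}\]
is a thick subcategory of $\T$, and there is a triangle functor $\widehat F\colon\U\to\U'$ with $y'\widehat F\simeq y$.
\item[(b)] The same holds for a triangle equivalence $G\colon\D\to\D'$, with $z$ and $z'X'=\Hom(X',G-)$ in place of $y$ and $y'$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $X\in\U$ choose $\widehat FX\in\U'$ and an isomorphism $y'\widehat FX\simeq yX$. As $y'$ is fully faithful on $\U'$, this defines a functor. As $y$ and $y'$ commute with the shift, $\U$ is closed under $[\pm1]$ and we get a natural isomorphism $\widehat F[1]\simeq[1]\widehat F$.

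Let $f$ be a morphism in $\U$. Complete $f$ to a triangle $\Delta$ in $\T$, and $\widehat Ff$ to a triangle $\Delta'$ in $\U'$. Lemma \ref{key} gives $y\Delta\simeq y'\Delta'$. Hence the cone of $f$ belongs to $\U$, and $\widehat F\Delta\simeq\Delta'$ is a triangle.

If $e$ is an idempotent of $X\in\U$, then $\widehat Fe$ splits in $\U'$, and $y(\operatorname{im}e)\simeq y'(\operatorname{im}\widehat Fe)$. So $\U$ is thick.

(b) The construction of resolutions and the proofs of Lemma \ref{key} and of (a) use only idempotent completeness, Proposition \ref{facts}(c), and Lemma \ref{approx} for $\T$. These are unchanged if $(\T,\C)$ and $(\T',\C')$ are replaced by $(\T^{\rm op},\D^{\rm op})$ and $(\T'^{\rm op},\D'^{\rm op})$, keeping the same $n$-isomorphisms.
\end{proof}

\section{ST-pairs: uniqueness}

In this section we apply Proposition \ref{transport} in three situations. Throughout, $(\C,\D)$ and $(\C',\D')$ are ST-pairs inside $\T$ and $\T'$.

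\subsection{Each member determines the other}

\begin{theorem}\label{halves}
\begin{itemize}
\item[(a)] For every triangle equivalence $F\colon\C\to\C'$ there is a triangle equivalence $G\colon\D\to\D'$ with
\begin{equation}\label{pairing}
\Hom_{\T'}(FP,GQ)\simeq\Hom_\T(P,Q),\quad\text{naturally in }P\in\C\text{ and }Q\in\D.
\end{equation}
\item[(b)] For every triangle equivalence $G\colon\D\to\D'$ there is a triangle equivalence $F\colon\C\to\C'$ satisfying \eqref{pairing}.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{yoneda}, $y$ and $y'$ are fully faithful on $\D$ and $\D'$. In view of Proposition \ref{transport}(a), it suffices to show that these restrictions have the same essential image. By symmetry we need only one inclusion.

Let $Q\in\T^{\ge-a}$ with $a\ge1$, and let $(P_k)$ be a resolution of $Q$. For $k\ge a$ the morphism $P_k\to P_{k+1}$ is an $a$-isomorphism, so the truncation functor $\sigma^{\ge-a}$ of $\T'$ inverts it. Let $Q'\in\D'$ be the common value of the truncations $\sigma^{\ge-a}P_k$ in $\T'$. The compatible morphisms $P_k\to Q'$ are $k$-isomorphisms, since $H^i(P_k)=H^i(Q)=0$ for $-k\le i<-a$. Hence $y'Q'\simeq\colim_kyP_k\simeq yQ$.

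(b) In the same way, it suffices to find for each $P\in\C$ an object $P'\in\C'$ with $z'P'\simeq zP$. Fix a silting object $M'$ of $\C'$, and let $S'$ be the sum of the simple objects of the corresponding heart. Choose $c$ with $GS\in\T'^{\le c}$. Then $G(\D\cap\T^{\le0})\subseteq\T'^{\le c}$, so $G$ takes $n$-isomorphisms to $(n-c-1)$-isomorphisms.

After a shift we may assume $P\in\T^{\le-c}$. Put $Q_n=\sigma^{\ge-n}P$, so that $GQ_n\in\T'^{\le0}$, and put $L=G^{-1}S'$. Choose $a,b\ge0$ such that $\Hom(P,L[p])=0$ for $p>a$ and $L\in\T^{\ge-b}$. The exact sequence
\[
\Hom((\sigma^{<-n}P)[1],L[p])\to\Hom(Q_n,L[p])\to\Hom(P,L[p])
\]
shows that $\Hom(GQ_n,S'[p])=0$ for $a<p\le n-b$. For $n\ge a+b$, apply Proposition \ref{facts}(d) to $GQ_n$ with $l=n-b+1$. We obtain an $(n-b-1)$-isomorphism
\[r_n\colon P'_n\longrightarrow GQ_n\qquad\text{with }P'_n\in M'^{[0,a]}.\]

Fix $m$ so large that $r_n$ and $GQ_{n+1}\to GQ_n$ are $(a+1)$-isomorphisms for all $n\ge m$. By Lemma \ref{approx}(b), $r_m$ lifts to a compatible family $\pi_n\colon P'_m\to GQ_n$, and $\pi_n=r_nj_n$ for some $j_n\colon P'_m\to P'_n$. The morphism $j_n$ is an $(a+1)$-isomorphism, so its cone lies in $\T'^{\le-a-2}$. The cone also lies in $P'_n*P'_m[1]$, and thus has no non-zero morphism to $\T'^{\le-a-2}$. It is therefore zero.

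It follows that $\pi_n$ is an $(n-b-1)$-isomorphism for all $n\ge m$. For $Q\in\D$ we obtain natural isomorphisms
\[
\Hom(P'_m,GQ)\simeq\colim_n\Hom(GQ_n,GQ)\simeq\colim_n\Hom(Q_n,Q)\simeq\Hom(P,Q),
\]
so $P'=P'_m$ is as required.
\end{proof}

By \eqref{pairing}, $G$ carries the $t$-structure defined by a silting object $M$ to the one defined by $FM$. Hence the poset of bounded $t$-structures on $\D$, together with the map to it from silting objects studied in \cite{AMY}, depends only on the triangulated category $\C$. So does the stability space of $\D$.

\begin{corollary}\label{comparable}
Assume that $\C\simeq\C'$ or $\D\simeq\D'$. If $\C\subseteq\D$ or $\C\supseteq\D$, then the same inclusion holds for $(\C',\D')$, and the two pairs are equivalent.
\end{corollary}

\begin{proof}
By Theorem \ref{halves} both equivalences exist, and by Proposition \ref{facts}(e) the same inclusion holds for both pairs. So the hulls are either $\D$ and $\D'$, or $\C$ and $\C'$.
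\end{proof}

For example, if $\Lambda$ is a finite-dimensional algebra and $(\mathsf K^{\rm b}(\proj\Lambda),\D)$ is an ST-pair, then $\D\simeq\D^{\rm b}(\modf\Lambda)$. In \cite[Corollary 6.4]{AMY} this is proved for algebraic $\D$.

\subsection{Extending equivalences}

Given a silting object of $\C$, we call $P_1\to P_2\to\cdots$ in $\C$ a \emph{Cauchy sequence} if $P_k\to P_{k+1}$ is a $k$-isomorphism for all $k$. Every resolution is a Cauchy sequence.

\begin{definition}
We say that $\T$ is \emph{complete} if $y$ is fully faithful on $\T$ and, for every silting object of $\C$, each Cauchy sequence is a resolution of some object of $\T$.
\end{definition}

\begin{theorem}\label{complete}
Let $F\colon\C\to\C'$ be a triangle equivalence and assume that $\T'$ is complete.
\begin{itemize}
\item[(a)] The functor $F$ extends to a triangle functor $\widehat F\colon\T\to\T'$ which restricts to an equivalence $\D\to\D'$. The morphisms annihilated by $\widehat F$ are exactly the phantoms.
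\item[(b)] If $\T$ is complete as well, then $\widehat F$ is a triangle equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A resolution of $X\in\T$ is also a resolution of some $X'\in\T'$, and then $yX\simeq y'X'$. So Proposition \ref{transport}(a) with $\U'=\T'$ gives $\U=\T$. We have $y'\widehat F\simeq y$ with $y'$ fully faithful. Hence $\widehat F$ restricts to $F$ on $\C$ and to the equivalence of Theorem \ref{halves}(a) on $\D$, and $\widehat Ff=0$ if and only if $yf=0$.

(b) The functor $\widehat F$ is fully faithful because $y$ is. It is dense by the first sentence of the proof, with the roles of $\T$ and $\T'$ exchanged.
\end{proof}

\begin{lemma}\label{dgcomplete}
If $A$ is a locally finite non-positive dg algebra, then $\Dfd^-(A)$ is complete.
\end{lemma}

\begin{proof}
Fix a silting object of $\per(A)$ and a Cauchy sequence $(P_k)$. Let $X$ be its homotopy colimit in $\D(A)$ \cite{BN}. For $P\in\per(A)$ we have $\Hom(P,X)=\colim_k\Hom(P,P_k)$, and this system is eventually constant by Lemma \ref{approx}(b). So the cohomology of $X$ is finite-dimensional in each degree. It vanishes in large degrees because all $P_k$ lie in a common $\T^{\le r}$. Thus $X\in\Dfd^-(A)$, and $(P_k)$ is a resolution of $X$.

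Conversely, every $X\in\Dfd^-(A)$ is the homotopy colimit of any of its resolutions $(P_k)$, by Proposition \ref{facts}(b). For $Y\in\Dfd^-(A)$ this gives the Milnor sequence
\[
0\to\lim\nolimits^1_k\Hom(P_k[1],Y)\to\Hom(X,Y)\to\lim\nolimits_k\Hom(P_k,Y)\to0.
\]
The first term vanishes since the spaces involved are finite-dimensional. The last term is $\Hom(yX,yY)$ by \eqref{lim}.
\end{proof}

Theorem \ref{complete} and Lemma \ref{dgcomplete} give the following.

\begin{corollary}\label{extension}
Let $A$ and $B$ be locally finite non-positive dg algebras. Every triangle equivalence $\per(A)\to\per(B)$ extends to a triangle equivalence $\Dfd^-(A)\to\Dfd^-(B)$, which takes $\Dfd(A)$ onto $\Dfd(B)$.
\end{corollary}

In particular, the ST-pair attached to an algebraic category $\C$ in \cite[Theorem 6.11]{AMY} does not depend on the chosen dg enhancement. In \cite[Lemma 6.14]{AMY} this is shown when the enhancement is unique.

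\subsection{Hom-finite hulls without phantoms}

\begin{lemma}\label{full}
If $\T$ is Hom-finite and has no non-zero phantoms, then $y$ is fully faithful on $\T$.
\end{lemma}

\begin{proof}
Faithfulness is the assumption on phantoms. Let $\alpha\colon yX\to yY$, and consider the triangles
\[
\sigma^{<-n}Y\longrightarrow Y\xto{q_n}\sigma^{\ge-n}Y\xto{\delta_n}(\sigma^{<-n}Y)[1].
\]
By Lemma \ref{yoneda} there is a unique $\alpha_n\colon X\to\sigma^{\ge-n}Y$ with $y\alpha_n=yq_n\circ\alpha$. Since $y(\delta_n\alpha_n)=y(\delta_nq_n)\circ\alpha=0$, we have $\delta_n\alpha_n=0$. Hence the sets
\[L_n=\{f\in\Hom(X,Y)\mid q_nf=\alpha_n\}\]
are non-empty. They form a descending chain of affine subspaces of a finite-dimensional space, so they have a common element $f$. For each $P\in\C$ the map $\Hom(P,q_n)$ is injective for $n\gg0$. Therefore $yf=\alpha$.
\end{proof}

\begin{theorem}\label{nophantom}
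Assume that $\C\simeq\C'$, that neither hull contains a non-zero phantom, and that one of the hulls is Hom-finite. Then $(\C,\D)$ and $(\C',\D')$ are equivalent.
\end{theorem}

\begin{proof}
We may assume that $\T$ and $\T'$ are the hulls and that $\T'$ is Hom-finite. By Lemma \ref{full}, Proposition \ref{transport}(a) applies with $\U'=\T'$. The thick subcategory $\U$ contains $\C$, and it contains $\D$ by Theorem \ref{halves}(a). So $\U=\T$, and we have a triangle functor $\widehat F\colon\T\to\T'$ with $y'\widehat F\simeq y$.

This functor is faithful because $y$ is, so $\T$ is Hom-finite as well. By Lemma \ref{full} again, $\widehat F$ is fully faithful. Its essential image is thick, as $\T$ is idempotent complete, and contains $\C'$ and $\D'$. Hence it is all of $\T'$.
\end{proof}

\section{ST-pairs: non-uniqueness}

In this section we adjoin phantoms to the hull of an ST-pair without changing its two members.

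Let $A$ be a locally finite non-positive dg algebra. Put $\C=\per(A)$, $\D=\Dfd(A)$, $M=A$ and $\T=\thick(\C\cup\D)$. Let $\cT$ be a small full dg category of cofibrant dg $A$-modules in $\T$ which contains a representative of every isomorphism class. Then $\T\simeq H^0(\cT)\simeq\per(\cT)$, and we use the same letters for objects of $\T$ and their representatives.

\subsection{Trivial extensions}

Let $\Phi$ be a dg $\cT$-bimodule, written so that $\Phi(X,Y)$ is contravariant in $X$ and covariant in $Y$. We call $\Phi$ \emph{invisible} if $\Phi(X,Y)$ is acyclic whenever $X\in\C$ or $Y\in\D$.

The trivial extension $\cT_\Phi$ is the dg category with the objects of $\cT$, with morphism complexes $\cT(X,Y)\oplus\Phi(X,Y)$, and with $\Phi$ as an ideal of square zero. Put $\T_\Phi=\per(\cT_\Phi)$. The inclusion and the projection induce triangle functors
\[
\T\xto{\ i\ }\T_\Phi\xto{\ p\ }\T
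\]
with $pi\simeq\mathrm{id}$. The image of $i$ generates $\T_\Phi$ as a thick subcategory. For $X,Y\in\T$ we have
\begin{equation}\label{homs}
\Hom^*_{\T_\Phi}(iX,iY)=\Hom^*_\T(X,Y)\oplus H^*\Phi(X,Y),
\end{equation}
and $p$ acts as the projection to the first summand.

\begin{proposition}\label{trivial}
Let $\Phi$ be invisible. Then $i$ is fully faithful on $\C$ and on $\D$. The essential images $\C_\Phi$ and $\D_\Phi$ form an ST-pair with hull $\T_\Phi$. A morphism $f$ of $\T_\Phi$ is a phantom if and only if $pf=0$.
\end{proposition}

\begin{proof}
Full faithfulness follows from \eqref{homs}. As $\C$ and $\D$ are idempotent complete, $\C_\Phi$ and $\D_\Phi$ are thick. Together they generate $\T_\Phi$.

First, \emph{for $P\in\C$, $Q\in\D$ and $Z\in\T_\Phi$, the functor $p$ induces bijections}
\begin{equation}\label{bij}
\Hom(iP,Z)\simeq\Hom(P,pZ),\qquad\Hom(Z,iQ)\simeq\Hom(pZ,Q).
\end{equation}
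Indeed, the objects $Z$ for which this holds for all $P$ and $Q$ form a thick subcategory, which contains the image of $i$ by \eqref{homs}.

Secondly, \emph{$p$ reflects isomorphisms}. It suffices to show that $pZ=0$ implies $Z=0$. Represent $Z$ by a cofibrant dg $\cT_\Phi$-module. Then $pZ=Z\otimes_{\cT_\Phi}\cT$ is cofibrant and acyclic, hence contractible. Since $\cT_\Phi$ acts on $\Phi$ through $\cT$, the dg module $Z\otimes_{\cT_\Phi}\Phi=pZ\otimes_\cT\Phi$ is contractible too. The exact sequence
\[0\to Z\otimes_{\cT_\Phi}\Phi\to Z\to Z\otimes_{\cT_\Phi}\cT\to0\]
shows that $Z$ is acyclic.

Now we verify the axioms for the silting object $iA$ of $\C_\Phi$. By \eqref{bij} we have $H^j(Z)=H^j(pZ)$ for all $j$. This gives (ST1) and the first half of (ST3). Again by \eqref{bij}, the morphism $pZ\to\sigma^{\ge n}pZ$ lifts to a morphism $Z\to i\sigma^{\ge n}pZ$. In the resulting triangle
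\[
Z'\longrightarrow Z\longrightarrow i\sigma^{\ge n}pZ\longrightarrow Z'[1]
\]
we have $Z'\in\T_\Phi^{\le n-1}$ and $i\sigma^{\ge n}pZ\in\T_\Phi^{\ge n}$. If $Z\in\T_\Phi^{\ge n}$, then $pZ'=0$ and so $Z'=0$. Hence $\T_\Phi^{\ge n}$ is the essential image of $\T^{\ge n}$, which gives the second half of (ST3). Together with \eqref{bij} it also gives $\Hom(\T_\Phi^{\le0},\T_\Phi^{\ge1})=0$, so (ST2) holds.

Finally, by \eqref{bij}, $f$ is a phantom if and only if $pf$ is. By Lemma \ref{dgcomplete} the latter means $pf=0$.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{dichotomy}
Let $(\C,\D)$ be any ST-pair with $\C$ algebraic. The following are equivalent.
\begin{itemize}
\item[(i)] $\C\subseteq\D$ or $\C\supseteq\D$.
\item[(ii)] Every ST-pair $(\C',\D')$ with $\C'\simeq\C$ is equivalent to $(\C,\D)$.
\item[(iii)] Every ST-pair $(\C',\D')$ with $\D'\simeq\D$ is equivalent to $(\C,\D)$.
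\item[(iv)] Up to equivalence there is only a set of ST-pairs $(\C',\D')$ with $\C'\simeq\C$ and $\D'\simeq\D$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Corollary \ref{comparable}, (ii)$\Leftrightarrow$(iii) follows from Theorem \ref{halves}, and (ii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i): By Proposition \ref{facts}, Theorem \ref{halves} and Corollary \ref{comparable}, we may assume that $(\C,\D)=(\per(A),\Dfd(A))$. Suppose that (i) fails. Then $S\notin\C$ and $A\notin\D$, so $S$ is non-zero in $\T/\C$ and $A$ is non-zero in $\T/\D$.

Let $\cT/\C$ and $\cT/\D$ be the dg quotients \cite{Dr}, whose homotopy categories are these Verdier quotients. For a vector space $V$ put
\[
\Phi(X,Y)=(\cT/\D)(A,Y)\otimes_KV\otimes_K(\cT/\C)(X,S).
\]
The first factor is acyclic for $Y\in\D$ and the last one for $X\in\C$. So $\Phi$ is invisible, and Proposition \ref{trivial} gives an ST-pair whose members are equivalent to $\C$ and $\D$. By the K\"unneth formula, $H^0\Phi(S,A)$ contains $\mathrm{id}_A\otimes V\otimes\mathrm{id}_S$. Hence \eqref{homs} gives
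\[\dim\Hom_{\T_\Phi}(iS,iA)\ge\dim V.\]
Every hull is essentially small, being generated by one object. So (iv) would give a common bound for the dimensions of all morphism spaces in all the hulls. As $V$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{A family of Hom-finite ST-pairs}

In this subsection $A=K[x,y]/(y^2)$, with $|x|=-2$, $|y|=-1$ and zero differential. Here $S=K$ and $\T=\thick(A\oplus K)$.

We have $A=K[x]\otimes\Lambda$ with $\Lambda=K[y]/(y^2)$. The standard resolutions of $K$ over the two factors give
\[
\Hom^*(K,K)=K[u]\otimes K[\xi]/(\xi^2),\qquad|u|=2,\quad|\xi|=3.
\]
In particular $u$ is central. Moreover $\RHom_A(K,A)=\RHom_\Lambda(K,\Lambda[-3])$ has one-dimensional cohomology, because $\Lambda$ is self-injective. Together with $\Hom^*(A,A)=A$ and $\Hom^*(A,K)=K$, this shows that $\T$ is Hom-finite.

Choose cocycles in $\cT(A,A)$ and $\cT(K,K)$ representing $x$ and $u$. Then $K[x]$ acts on $\cT(A,Y)$ by precomposition, and $K[u]$ acts on $\cT(X,K)$ by postcomposition. Let $V$ be a finite-dimensional vector space in degree $0$ and let $\alpha\in\mathrm{GL}(V)$. Make $N_\alpha=V\otimes K[x^{\pm1}]$ into a graded $K[x]$-$K[u]$-bimodule by letting $u$ act as $\alpha\otimes x^{-1}$. Put
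\[
\Phi_\alpha(X,Y)=\cT(A,Y)\otimes_{K[x]}N_\alpha\otimes_{K[u]}\cT(X,K),
\]
and write $\T_\alpha$ for $\T_{\Phi_\alpha}$.

\begin{theorem}\label{family}
\begin{itemize}
\item[(a)] The category $\T_\alpha$ is Hom-finite and algebraic. It is the hull of an ST-pair whose members are triangle equivalent to $\per(A)$ and $\Dfd(A)$.
\item[(b)] If $\T_\alpha$ and $\T_\beta$ are triangle equivalent, then $\alpha$ is similar to $c\beta$ for some $c\in K^\times$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Both $x$ and $u$ act invertibly on $N_\alpha$. So we may invert them in the two outer factors and take the tensor products over $K[x^{\pm1}]$ and $K[u^{\pm1}]$. Localisation is exact, and all graded modules over these two rings are free. Hence
\begin{equation}\label{kunneth}
H^*\Phi_\alpha(X,Y)=\Hom^*(A,Y)\otimes_{K[x]}N_\alpha\otimes_{K[u]}\Hom^*(X,K).
\end{equation}
If $Y\in\D$, then $x$ acts nilpotently on the first factor. If $X\in\C$, then $u$ acts nilpotently on the last one. So $\Phi_\alpha$ is invisible and Proposition \ref{trivial} applies. Furthermore,
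\begin{equation}\label{phantoms}
H^*\Phi_\alpha(K,A)=\langle1,y\rangle\otimes V\otimes K[x^{\pm1}]\otimes\langle1,\xi\rangle
\end{equation}
is finite-dimensional in each degree. By \eqref{homs}, so is the graded endomorphism algebra of $iA\oplus iK$. As this object generates $\T_\alpha$, the category is Hom-finite.

(b) Let $W_\alpha$ be the space of phantoms $iK\to iA$ in $\T_\alpha$. By Proposition \ref{trivial} it equals $H^0\Phi_\alpha(K,A)$, and by \eqref{phantoms}
\[
W_\alpha=(1\otimes V\otimes1\otimes1)\oplus(y\otimes V\otimes x\otimes\xi).
\]
Let $\theta_\alpha$ be the operator on $W_\alpha$ which sends $\varphi$ to the composite
\[
iK\xto{\ u\ }iK[2]\xto{\varphi[2]}iA[2]\xto{\ x\ }iA.
\]
The elements $x$ and $u$ are central of even degree in the two outer factors of \eqref{kunneth}. So $\theta_\alpha$ is given by the action of $xu$ on $N_\alpha$, that is, $\theta_\alpha=\alpha\oplus\alpha$.

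Let $E\colon\T_\alpha\to\T_\beta$ be a triangle equivalence. By Proposition \ref{facts}(f) it matches the two ST-pairs, and so it preserves phantoms. Since $A$ is indecomposable, every basic silting object of $\per(A)$ is a shift of $A$ \cite[Theorem 2.26]{AI}. After composing with a shift we may therefore assume $E(iA)\simeq iA$. Then $E$ matches the hearts, each of which has $iK$ as its only simple object. Thus $E(iK)\simeq iK$.

The spaces $\Hom(iA[2],iA)=Kx$ and $\Hom(iK,iK[2])=Ku$ are one-dimensional, so $E$ multiplies $x$ and $u$ by non-zero scalars. Hence the isomorphism $W_\alpha\to W_\beta$ induced by $E$ carries $\theta_\alpha$ to $c\theta_\beta$ for some $c\in K^\times$. So $\alpha\oplus\alpha$ is similar to $c\beta\oplus c\beta$. By the Krull--Schmidt theorem for finite-dimensional modules over a polynomial ring, $\alpha$ is similar to $c\beta$.
\end{proof}

Over any field, identity matrices of different sizes give infinitely many inequivalent ST-pairs with Hom-finite hull and the same two members. The matrices $\mathrm{diag}(1,\lambda)$ give a one-parameter family in which $\lambda$ is determined up to inversion. By Theorem \ref{nophantom}, the pair obtained from $V=0$ is, up to equivalence, the only ST-pair with these members whose hull has no non-zero phantoms.

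\end{document}
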